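\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Men}{\mathcal{M}}
\newcommand{\Women}{\mathcal{W}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\FB}{\mathsf{FB}}
\newcommand{\ODS}{\mathsf{OptimalDirectedSearch}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\work}{\mathrm{working}}
\newcommand{\act}{\mathrm{active}}

\title{Designing Search on Matching Platforms:\\ A Tight Factor of Two, and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a two-sided market in which a platform sets the rates at which agent types meet, while the agents decide which partners to accept. Immorlica, Lucier, Manshadi, and Wei introduced this design problem for symmetric preferences. They showed how to compute a design whose equilibrium attains $1/4$ of the first-best welfare, and showed that no guarantee above $1/2$ is possible. We close this gap. A greedy algorithm attains $1/2$ of the first-best welfare in every market. Its design is a forest, and every pair of types that meets uses its first-best acceptance threshold. We then ask whether $2$ is also the best approximation ratio against the optimal \emph{equilibrium}, and show that it is not. A randomized polynomial-time algorithm achieves ratio $2-\varepsilon_0$ for an absolute, though very small, constant $\varepsilon_0>0$. Both results hold for all continuous preference distributions and every level of search friction.
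\end{abstract}

\section{Introduction}

A dating or freelance platform decides whom its users see, but the users decide whom they accept. These two decisions interact. A user who is occasionally shown excellent candidates starts to turn down merely good ones, and some matches that the platform was counting on never form. How much welfare must a platform give up because it controls only the meetings?

\citet{ILMW} formalized this question in a continuum model with finitely many types on each side. Two agents who meet observe a common match value, drawn from a distribution that depends on their types. The platform chooses meeting rates so as to maximize welfare in stationary equilibrium, a problem called $\ODS$. Their main theorem is a polynomial-time $4$-approximation. It holds even against the \emph{first-best}, in which the platform also dictates the acceptance decisions. They further showed that the first-best can exceed every equilibrium by a factor approaching $2$, and that approximating $\ODS$ within $24/23-\varepsilon$ is $\mathsf{NP}$-hard. To our knowledge, the factor $4$ has not been improved since.

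Our first result is that the worst-case gap between the first-best and the best equilibrium is exactly $2$, and that a greedy algorithm achieves this factor (see Theorem~\ref{thm:two}). The earlier algorithm solves for the first-best and then loses a factor of $2$ twice: once in cutting the solution into stars, and once in restoring incentives within each star. We build an equilibrium directly. Each pair of types has an ideal acceptance threshold. We go through the pairs from the highest ideal threshold to the lowest, and let each pair meet until one of its two types has become exactly that selective. The resulting thresholds respect both incentives and capacities. They also form a feasible dual solution to the first-best linear program, which gives the guarantee.

No argument that compares only with the first-best can go below $2$. It is therefore natural to ask whether $2$ is the approximability threshold of $\ODS$. Our second result shows that it is not (see Theorem~\ref{thm:beat}). When the greedy design is close to its worst case, the optimal equilibrium must have a rigid acyclic structure, which can be read off from the greedy thresholds. We write a linear relaxation that captures this structure and round it to an equilibrium that is better than greedy by a constant factor. The improvement that we prove is tiny, and its interest is qualitative. We do not determine the optimal ratio against the best equilibrium.

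\subsection{Related Work}

\paragraph{Search and Platform Design.}
The model belongs to the literature on search with nontransferable utility \citep{BC,Smith}, where meetings are typically random. The closest work to ours is that of \citet{ILMW}. We use their model, their equilibrium characterization, their first-best linear program, and the change of variables behind that program. \citet{Wittbrodt} also lets a platform shape who meets whom, but studies revenue when types are private and utility is transferable. \citet{ANNS} obtain a tight factor of $1/2$ for dynamic matching with abandonment. There the planner forms the matches, and the loss comes from not knowing the future.

\paragraph{Greedy and Stable Matchings.}
The greedy algorithm is a classical $2$-approximation for maximum-weight matching \citep{Avis}. When partners value a match equally, stable matchings are built greedily and attain half of the optimal welfare \citep{ALMO,ADN}. Our first algorithm and its dual analysis follow this pattern. The new ingredient is the stopping rule. We fill a type until its \emph{threshold} reaches the value of the current pair, which may happen long before its capacity is exhausted.

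\paragraph{Rounding Configuration Programs.}
Our second algorithm samples local solutions independently from a configuration program, with the associated $1-1/e$ bound, as in \citet{FGMS}. Sampling alone is not enough here, since both ends of a pair have a nonconvex choice to make. The plan of improving on greedy by exploiting the structure of its near-worst cases is familiar from streaming algorithms for matching \citep{KMM}.

\section{Model}

We recall the model of \citet{ILMW}. Numbered references to that paper follow its arXiv version.

\subsection{Types and Utilities}

The two sides have finite type sets $\Men$ and $\Women$, and $\Theta=\Men\cup\Women$. Type $\theta$ arrives at flow rate $\alpha_\theta>0$. Each agent leaves unmatched at rate $\delta>0$, with utility $0$. Let $E$ be the set of pairs $e=\{m,w\}$ with $m\in\Men$ and $w\in\Women$. When agents of these two types meet, they observe a value $u$ drawn independently from a continuous distribution $F_e$ with finite mean. If both accept, both receive $u$ and leave. For $t\ge0$, define
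\[
q_e(t)=\Pr_{u\sim F_e}(u\ge t),\qquad V_e(t)=\E_{u\sim F_e}\big[u\,\mathbf 1\{u\ge t\}\big].
\]

\subsection{Directed Search}

The platform chooses the Poisson rate $\lambda_\theta(e)\ge0$ at which a type $\theta$ agent has meetings of each kind $e\ni\theta$. Let $\eta_\theta$ be the mass of type $\theta$ agents in the market. The rates must satisfy \emph{capacity} and \emph{flow balance}:
\begin{equation}\label{eq:feas}
\sum_{e\ni\theta}\lambda_\theta(e)\le1\quad(\theta\in\Theta),\qquad
\eta_m\lambda_m(e)=\eta_w\lambda_w(e)\quad(e=\{m,w\}\in E).
\end{equation}

\section{The Platform's Design Problem}\label{sec:design}

\subsection{Equilibria and Benchmarks}

For any meeting rates, there is a unique profile in which each type $\theta$ accepts exactly the values above a threshold $\tau_\theta\ge0$ equal to its expected utility. This profile is a Nash equilibrium, and every equilibrium in non-dominated strategies produces the same matches \citep[Proposition~3.1]{ILMW}. Write $t_e=\max(\tau_m,\tau_w)$ for $e=\{m,w\}$. A \emph{stationary equilibrium} is a tuple $(\lambda,\eta,\tau)$ that satisfies \eqref{eq:feas} and, for every $\theta$,
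\begin{align}
\alpha_\theta&=(\delta+\xi_\theta)\eta_\theta,\qquad\text{where }\xi_\theta=\sum_{e\ni\theta}\lambda_\theta(e)q_e(t_e),\label{eq:stat}\\
\tau_\theta&=\frac1{\delta+\xi_\theta}\sum_{e\ni\theta}\lambda_\theta(e)V_e(t_e).\label{eq:payoff}
\end{align}
Its welfare is $\sum_\theta\sum_{e\ni\theta}\eta_\theta\lambda_\theta(e)V_e(t_e)=\sum_\theta\alpha_\theta\tau_\theta$. The problem $\ODS$ is to maximize this quantity, and we denote the optimum by $\OPT$.

In the first-best problem, the platform chooses each $t_e$ freely and \eqref{eq:payoff} is dropped. Its value $\FB$ is at least $\OPT$. Define
\[
A_e(t)=\frac{V_e(t)}{\delta+q_e(t)},\qquad \rho_e=\max_{t\ge0}A_e(t).
\]
By \citet[Proposition~4.4]{ILMW},
\begin{equation}\label{eq:fb}
\FB=2\max\Big\{\sum_e\rho_e\beta_e\;:\;\beta\ge0,\ \sum_{e\ni\theta}\beta_e\le\alpha_\theta\text{ for all }\theta\Big\}.
\end{equation}
As in that paper, algorithms have oracle access to $q_e$ and $V_e$ and can solve the one-dimensional best-response problem that defines $\rho_e$. We set aside questions of numerical precision in these oracles.

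\subsection{Equilibria as Utility Flows}

We use two preliminary lemmas, both proved in Appendix~\ref{app:design}. The first is essentially Lemma~4.5 of \citet{ILMW}.

\begin{lemma}[Shape of $A_e$]\label{lem:shape}
We have $A_e(\rho_e)=\rho_e$ and $A_e(t)\ge t$ for $0\le t\le\rho_e$. Moreover, $A_e$ is nonincreasing on $[\rho_e,\infty)$.
\end{lemma}

The second lemma describes an equilibrium by the utility that each pair generates. A \emph{flow} is a vector $x\in\mathbb R_{\ge0}^E$, and a pair $e$ is \emph{used} if $x_e>0$. The flow has size $|x|=\sum_e x_e$. It gives type $\theta$ the \emph{load} $\ell_\theta=\sum_{e\ni\theta}x_e$ and the threshold $\tau_\theta=\ell_\theta/\alpha_\theta$, and so it determines every $t_e$. We call $x$ \emph{implementable} if $A_e(t_e)>0$ on used pairs and
\begin{equation}\label{eq:impl}
\sum_{e\ni\theta,\ e\text{ used}}\frac{x_e}{A_e(t_e)}\le\alpha_\theta\qquad\text{for all }\theta.
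\end{equation}

\begin{lemma}[Flows and Equilibria]\label{lem:flow}
\leavevmode
\begin{enumerate}
\item From an implementable flow $x$ one can compute a stationary equilibrium with thresholds $\ell_\theta/\alpha_\theta$ and welfare $2|x|$, in which only the used pairs meet.
\item For every stationary equilibrium there is a vector $\beta\ge0$ such that, for all $\theta$, we have $\sum_{e\ni\theta}\beta_e\le\alpha_\theta$ and $\alpha_\theta\tau_\theta=\sum_{e\ni\theta}\beta_eA_e(t_e)$.
\end{enumerate}
\end{lemma}

\subsection{An Illustrative Example}

The following is a continuous version of the example in \citet[Proposition~4.3]{ILMW}. It shows why the first-best is out of reach.

\begin{example}[A Gap of Two]\label{ex:gap}
Fix $\varepsilon\in(0,1)$. Let $\Men=\{m\}$ and $\Women=\{w_1,w_2\}$, with $\alpha_m=\alpha_{w_2}=1$ and $\alpha_{w_1}=\delta=\varepsilon$. Values are uniform on $[1/\varepsilon,1/\varepsilon+1]$ for $\{m,w_1\}$ and uniform on $[1,1+\varepsilon]$ for $\{m,w_2\}$. Taking $\beta=(\varepsilon,1-\varepsilon)$ in \eqref{eq:fb} and using $\rho_e\ge A_e(0)$ gives $\FB\ge2(2-\varepsilon)/(1+\varepsilon)$.

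The welfare of any equilibrium is $2\tau_m$. If $\tau_m>1+\varepsilon$, then $m$ never accepts $w_2$, so Lemma~\ref{lem:flow} gives $\tau_m\le\varepsilon(1/\varepsilon+1)=1+\varepsilon$, a contradiction. Hence $\OPT\le2(1+\varepsilon)$, and $\FB/\OPT\ge(2-\varepsilon)/(1+\varepsilon)^2$, which tends to $2$.
\end{example}

\section{Approximation Algorithms}\label{sec:approx}

In this section we prove our two results. The first matches Example~\ref{ex:gap}.

\begin{theorem}[Tight Approximation to the First-Best]\label{thm:two}
Every market has a stationary equilibrium with welfare at least $\FB/2$, and the constant $1/2$ is best possible. Such an equilibrium can be computed deterministically with $O(|E|)$ oracle calls and $O(|E|\log|E|)$ further operations. The pairs that meet in it form a forest, and each of them has $t_e=\rho_e$.
\end{theorem}

The second goes below $2$ when the benchmark is the best equilibrium.

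\begin{theorem}[Beating the Factor of Two]\label{thm:beat}
Let $\varepsilon_0=10^{-124}$. There is a randomized polynomial-time algorithm that always outputs a stationary equilibrium and whose expected welfare is at least $\OPT/(2-\varepsilon_0)$.
\end{theorem}

We prove Theorem~\ref{thm:two} in Section~\ref{sec:greedy}. Its thresholds are the starting point for the proof of Theorem~\ref{thm:beat} in Section~\ref{sec:beat}.

\subsection{The Greedy Design}\label{sec:greedy}

Start from $x=0$ and process the pairs in nonincreasing order of $\rho_e$. On reaching $e=\{m,w\}$, with current loads $\ell_m$ and $\ell_w$, set
\[
x_e=\max\big\{0,\ \min\{\alpha_m\rho_e-\ell_m,\ \alpha_w\rho_e-\ell_w\}\big\}.
\]
In words, if both thresholds are below $\rho_e$, raise $x_e$ until one of them equals $\rho_e$. Let $\gamma_\theta$ be the final threshold of type $\theta$, and let $\Gamma=\sum_\theta\alpha_\theta\gamma_\theta=2|x|$.

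\begin{lemma}[Greedy Thresholds]\label{lem:greedy}
Every pair $e=\{m,w\}$ satisfies $\max(\gamma_m,\gamma_w)\ge\rho_e$, with equality if $e$ is used. The used pairs form a forest.
\end{lemma}

\begin{proof}
Just after $e$ is processed, one of its two thresholds is at least $\rho_e$, and thresholds never fall. If $e$ is used, then at that moment both thresholds are at most $\rho_e$. A later pair $e'$ that raises one of them leaves it at most $\rho_{e'}\le\rho_e$. This proves the first claim.

When a used pair $e$ is processed, one of its types reaches threshold $\rho_e$, and no later pair containing that type is used. So $e$ cannot be the earliest pair on a cycle of used pairs, and there is no such cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We first check that the greedy flow is implementable. By Lemmas~\ref{lem:shape} and~\ref{lem:greedy}, a used pair $e\ni\theta$ has $t_e=\rho_e$ and $A_e(t_e)=\rho_e\ge\gamma_\theta>0$. Therefore, for every type $\theta$ with positive load,
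\[
\sum_{e\ni\theta,\ e\text{ used}}\frac{x_e}{A_e(t_e)}\le\frac{\ell_\theta}{\gamma_\theta}=\alpha_\theta .
\]
Lemma~\ref{lem:flow} now gives a stationary equilibrium with welfare $\Gamma$.

Next, Lemma~\ref{lem:greedy} gives $\rho_e\le\gamma_m+\gamma_w$ for every pair. For any $\beta$ that is feasible in \eqref{eq:fb},
\[
\sum_e\rho_e\beta_e\le\sum_\theta\gamma_\theta\sum_{e\ni\theta}\beta_e\le\sum_\theta\alpha_\theta\gamma_\theta=\Gamma .
\]
Hence $\FB\le2\Gamma$. The running time is dominated by sorting, and Example~\ref{ex:gap} shows tightness.
\end{proof}

\subsection{Improving on the Greedy Design}\label{sec:beat}

If $\Gamma=0$, then $\OPT=0$ and there is nothing to prove. Otherwise we scale all arrival rates so that $\Gamma=1$. The greedy design already satisfies Theorem~\ref{thm:beat} unless
\begin{equation}\label{eq:tight}
\OPT\ge2-\varepsilon_0 .
\end{equation}
We will construct implementable flows in every market, and show that under \eqref{eq:tight} one of them has expected size larger than $1/2$ by a constant. The construction has three steps.

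\begin{description}
\item[Step (1).] Use the greedy thresholds to select and orient a set of pairs, and replace \eqref{eq:impl} by simpler constraints on the resulting acyclic graph.
\item[Step (2).] Give each type a quota of flow to send, with the quotas summing to almost $1$. Solve a linear relaxation, which under \eqref{eq:tight} sends nearly every quota.
\item[Step (3).] Round the relaxation so that more than half of the total quota is sent.
\end{description}

We fix the following constants, which we have not tried to optimize:
\[
\sigma=10^{-5},\qquad \kappa=\sigma^2/80,\qquad M=8/\sigma,\qquad \zeta=10^{-28},\qquad L=10^{62}.
\]
Note that $L\ge M/\zeta^2$. The proofs of Lemmas~\ref{lem:repair}, \ref{lem:lp} and~\ref{lem:valid} are in Appendix~\ref{app:approx}.

\subsubsection{Step (1): Admissible Flows}

Let $a_\theta=(1-\zeta)\gamma_\theta$. A pair $e=\{i,j\}$ is an \emph{arc} from $i$ to $j$, written $e=(i,j)$, if
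\[
\gamma_i>0,\qquad \gamma_i\ge L\gamma_j,\qquad \rho_e\ge a_i .
\]
For such an arc put $a_e=a_i$. The value of $\gamma$ strictly decreases along arcs, and every arc $e$ at a type $\theta$ has $a_e\ge a_\theta$. The orientation is only a bookkeeping device: we say that $i$ \emph{sends} the flow on $(i,j)$ and that $j$ \emph{receives} it.

Let $\rho_{\max}=\max_e\rho_e$. For each arc, bisection on $[\rho_e,\rho_{\max}]$ finds a number $D_e\ge\rho_e$ such that $A_e(D_e)\ge a_e$ and
\begin{equation}\label{eq:Dmax}
D_e\ge(1-\zeta)t\qquad\text{whenever }t\le\rho_{\max}\text{ and }A_e(t)\ge a_e .
\end{equation}
Thus $D_e$ is roughly the highest threshold at which the arc is still efficient. By Lemma~\ref{lem:shape},
\begin{equation}\label{eq:Dlow}
A_e(t)\ge\min(t,a_e)\qquad\text{for }0\le t\le D_e .
\end{equation}
Consider two conditions on a nonnegative vector $z$ indexed by the arcs at $\theta$:
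\begin{description}
\item[(P1)] $\sum_{e}z_e/a_e\le\alpha_\theta$.
\item[(P2)] $\sum_{e}z_e\le\alpha_\theta D_{e'}$ for every arc $e'$ with $z_{e'}>0$.
\end{description}
A flow supported on arcs is \emph{admissible} if it satisfies both conditions at every type. Unlike \eqref{eq:impl}, these conditions are preserved when flow is removed. An admissible flow need not be implementable, but it can be repaired at no loss.

\begin{lemma}[Repair]\label{lem:repair}
Given an admissible flow, one can compute in polynomial time an implementable flow of the same size.
\end{lemma}

\subsubsection{Step (2): A Linear Relaxation}

The \emph{quota} of type $\theta$ is $G_\theta=(1-\zeta)^2\alpha_\theta a_\theta$. For a set $X$ of types, write $G(X)=\sum_{\theta\in X}G_\theta$. Then $G(\Theta)=(1-\zeta)^3$. A \emph{plan} for $\theta$ is a vector $z$ satisfying (P1), (P2), and two further conditions:
\begin{description}
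\item[(P3)] The total of $z$ on outgoing arcs is either $G_\theta$ or $0$. In the second case the plan is \emph{idle}.
\item[(P4)] $z_e\le G_i$ on every incoming arc $e=(i,\theta)$.
\end{description}
The relaxation chooses a random plan $z^\theta$ for each type, subject to agreement in expectation:
\[
\E z^i_e=\E z^j_e=:\bar x_e\qquad\text{for every arc }e=(i,j).
\]
Its objective is to minimize $\sum_\theta G_\theta\Pr(z^\theta\text{ is idle})$.

\begin{lemma}[The Relaxation Is Nearly Perfect]\label{lem:lp}
An optimal solution of the relaxation, with distributions of polynomial support, can be computed in polynomial time. If \eqref{eq:tight} holds, its value is at most $\sigma\zeta/4$.
\end{lemma}

Fix such a solution. We say that a set of arcs \emph{carries} the sum of its values $\bar x_e$.

\subsubsection{Step (3): Rounding}

The idea is as follows. Suppose each type sends its quota minus whatever it has received. Then each load is at least the quota, and since the loads sum to $2|x|$, this recovers half of the total quota. To do better, we need loads in excess of quotas. We obtain them by sending flow to types whose quotas are negligible, by concentrating flow on a few hubs, and by using arcs that tolerate a larger load.

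\paragraph{Classifying the Types.}
A type $j$ is a \emph{sink} if its incoming arcs carry at least $G_j/\zeta$, and a \emph{relay} otherwise. Relays have positive quotas. A relay is \emph{reliable} if its plan is idle with probability at most $\sigma/4$. The outgoing arcs of a reliable relay $i$ carry at least $(1-\sigma/4)G_i$. We place it in exactly one of three groups.
\begin{itemize}
\item It is \emph{sink-bound} if its arcs into sinks carry at least $\frac45G_i$.
\item Otherwise, it is \emph{thick} if some single arc from $i$ into a relay carries at least $\sigma G_i$. We \emph{designate} one such arc.
\item Otherwise, it is \emph{thin}. Its arcs into relays then carry at least $G_i/6$ in total and less than $\sigma G_i$ each.
\end{itemize}

We also classify a reliable relay $j$ by what it may receive. Let $W_j$ be the total quota of the thick relays whose designated arc enters $j$. Call $j$ \emph{heavy} if $W_j\ge G_j/4$ and \emph{light} otherwise. Its \emph{headroom} is $h_j=\sigma G_j/8$, and an outgoing arc $e$ of $j$ is \emph{wide} if $\alpha_jD_e\ge G_j+h_j$.

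\begin{lemma}[Heavy Relays Have Wide Arcs]\label{lem:wide}
The wide arcs of a heavy relay $j$ carry at least $\sigma G_j/4$.
\end{lemma}

\begin{proof}
Let $X$ be the total that $z^j$ places on the designated arcs entering $j$. Then $X\le W_j$ by (P4), and $\E X\ge\sigma W_j$ by thickness. Hence $\Pr(X\ge\sigma W_j/2)\ge\sigma/2$. Since $\sigma W_j/2\ge h_j$ and $j$ is reliable, with probability at least $\sigma/4$ the plan is not idle and has $X\ge h_j$. Such a plan has total at least $G_j+h_j$. By (P2), it sends all of $G_j$ on wide arcs.
\end{proof}

Let $\mathcal R$ be the set of heavy relays $j$ whose wide arcs into relays carry at least $\sigma G_j/8$. Let $\mathcal S$ be the set of the other heavy relays. For $j\in\mathcal S$, the wide arcs into sinks carry at least $\sigma G_j/8$.

\paragraph{The Random Choices.}
Each sink $j$ draws its plan $z^j$, and each relay becomes a \emph{hub} with probability $1/10$. All of these choices are independent.

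For a reliable relay $i$, define
\[
Z_i=\min\Big\{G_i,\ \sum_{e=(i,j),\ j\text{ a sink}}z^j_e\Big\},
\]
and define $Z_i'$ in the same way using only wide arcs. When $i$ sends flow to sinks, it will put at most $z^j_e$ on each arc $e=(i,j)$. So $Z_i$ is the amount it is able to send to sinks, and $Z_i'$ is the amount it is able to send to them on wide arcs.

For independent $X_k\in[0,1]$, we have $\E\min(1,\sum_kX_k)\ge1-\prod_k(1-\E X_k)\ge1-\exp(-\sum_k\E X_k)$. By (P4) this applies to the variables $z^j_e/G_i$. Writing $Y_i=\min(Z_i',h_i)\ge\sigma Z_i'/8$, we obtain
\begin{align}
\E Z_i&\ge(1-e^{-4/5})G_i\ge0.55\,G_i&&\text{if $i$ is sink-bound},\label{eq:Z}\\
\E Y_i&\ge\tfrac\sigma8(1-e^{-\sigma/8})G_i\ge\kappa G_i&&\text{if }i\in\mathcal S.\label{eq:Y}
\end{align}

The \emph{default route} of a thick relay is its designated arc. The default route of a thin relay $i$ splits flow over its arcs into hubs, in proportion to $\bar x$. We call a thin relay $i$ \emph{stranded} if those arcs carry less than $G_i/120$.

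\paragraph{The Two Runs.}
We build two flows, which we call Run 1 and Run 2. In Run 1, the \emph{working} relays are the reliable relays that are not stranded. In Run 2, the sink-bound relays are also excluded. Only working relays send flow, but any type may receive it.

Process the working relays in decreasing order of $\gamma$. At the turn of relay $i$, the total flow $I_i$ that it receives is already fixed. Put
\[
r_i=(G_i-I_i)^+,\qquad s_i=\min\{G_i,(G_i+h_i-I_i)^+\},\qquad
y_i=\begin{cases}\min(Z_i',s_i)&\text{if }i\in\mathcal S,\\0&\text{otherwise.}\end{cases}
\]
Then apply the first of the following rules that fits.
\begin{description}
\item[Rule (a).] If $i\in\mathcal R$ and $I_i\ge G_i/4$, call $i$ \emph{active}. Send $s_i$ on its wide arcs into relays, in proportion to $\bar x$.
\item[Rule (b).] If $i$ is sink-bound, send $\max\{y_i,\min(Z_i,r_i)\}$ to sinks. Use only wide arcs if this maximum equals $y_i$.
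\item[Rule (c).] In Run 1, send $r_i$ on the default route. In Run 2, send $y_i$ to sinks on wide arcs, and send $(r_i-y_i)^+$ on the default route.
\end{description}
Two runs are needed because of correlation. In Run 1, the amounts $I_i$ received by relays do not depend on the plans of the sinks, and our analysis of sink-bound relays relies on this. Run 2 gives up that independence in order to use the headroom of every working relay in $\mathcal S$.

\begin{lemma}[Validity of the Rounding]\label{lem:valid}
Both runs always produce admissible flows. If \eqref{eq:tight} holds, then $\E\,G(\work)\ge1-6\zeta$ in Run 1.
\end{lemma}

\paragraph{Measuring the Surplus.}
Fix a run and let $x$ be its flow. For a relay $i$, let $O_i$ be the flow that it sends to sinks, and define its \emph{surplus}
\[
B_i=\ell_i+O_i-G_i\cdot\mathbf 1\{i\text{ is working}\}.
\]
Let $B=\sum_iB_i$. The loads of the sinks sum to $\sum_iO_i$, so
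\begin{equation}\label{eq:account}
2|x|=G(\work)+B .
\end{equation}
We record three facts that follow from the rules.
\begin{description}
\item[(F1)] A non-working relay has $B_i=I_i$. Under rules (a) and (c) we have $\ell_i\ge G_i$, so $B_i\ge O_i\ge0$ and $B_i\ge I_i-G_i$.
\item[(F2)] An active relay has $B_i\ge h_i$. Indeed, $\ell_i=I_i+s_i\ge\min(I_i+G_i,\,G_i+h_i)$ and $I_i\ge h_i$.
\item[(F3)] Let $i\in\mathcal S$ be working. If $I_i\le G_i$, then $s_i\ge h_i$, so $y_i\ge Y_i$. If $I_i>G_i$, then $I_i+s_i\ge G_i+h_i$, so $I_i+y_i\ge G_i+Y_i$.
\end{description}
Let $Q$ be the total quota of the sink-bound relays. Run 1 gains when $Q$ is large, and Run 2 gains when $Q$ is small.

\begin{proposition}[Surplus of Run 1]\label{prop:run1}
In Run 1, $\E B\ge\kappa Q/13$.
\end{proposition}

\begin{proof}
Condition on the set of hubs, and write $\E'$ for the conditional expectation. This fixes all flow into relays, and hence the values $I_i$, the values $r_i$, and the active set. It does not affect the distribution of $Z_i$ or $Y_i$. Let $w_i$ be the flow that relay $i$ receives from active relays, so that $\sum_iw_i\le G(\act)$.

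Consider a sink-bound relay $i$ that is not active. It has $B_i=I_i+2O_i-G_i$ and $O_i\ge\min(Z_i,r_i)\ge r_iZ_i/G_i$. From \eqref{eq:Z} and $I_i+r_i\ge G_i$, we get
\begin{equation}\label{eq:r}
\E'B_i\ge r_i/10\ge0 .
\end{equation}
We claim that if $i$ is not a hub, then
\begin{equation}\label{eq:claim}
\E'B_i\ge\kappa G_i/11-\kappa w_i .
\end{equation}
\begin{description}
\item[Case 1: $i\in\mathcal S$.] By (F3), $B_i\ge I_i+y_i-G_i\ge Y_i-r_i$. So \eqref{eq:Y} gives $\E'B_i\ge\kappa G_i-r_i$. Averaging this bound with weight $1/11$ and \eqref{eq:r} with weight $10/11$ gives $\E'B_i\ge\kappa G_i/11$.
\item[Case 2: $i\notin\mathcal S$.] If $i\in\mathcal R$, then $I_i<G_i/4$ because $i$ is not active. If $i$ is light, then $I_i\le G_i/4+w_i$, because the default routes of thin relays enter only hubs. In either case $r_i\ge\frac34G_i-w_i$. By \eqref{eq:r}, $\E'B_i\ge\frac{4\kappa}{33}r_i\ge\kappa G_i/11-\kappa w_i$.
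\end{description}
By (F2), each active relay has $B_i\ge\sigma G_i/8\ge\kappa G_i/11+\kappa G_i$. Summed over the active relays, the terms $\kappa G_i$ pay for all of the terms $\kappa w_i$ in \eqref{eq:claim}. Every remaining relay has $\E'B_i\ge0$, by (F1) or \eqref{eq:r}. Thus $\E'B$ is at least $\kappa/11$ times the total quota of the sink-bound relays that are not hubs. Averaging over the hubs gives $\E B\ge\frac9{110}\kappa Q\ge\kappa Q/13$.
\end{proof}

\begin{proposition}[Surplus of Run 2]\label{prop:run2}
In Run 2, if $\E\,G(\work)\ge0.9$, then $\E B\ge\kappa/20$.
\end{proposition}

\begin{proof}
Rule (b) is never applied in Run 2, so every $B_i$ is nonnegative by (F1). Let $\mathcal S'$ be the set of working relays in $\mathcal S$. For $i\in\mathcal S'$, facts (F1) and (F3) give $B_i\ge Y_i$. The set $\mathcal S'$ depends only on the hubs, while $Y_i$ depends only on the plans of the sinks. So \eqref{eq:Y} and (F2) give
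\begin{equation}\label{eq:small}
\E\,G(\mathcal S')\le\E B/\kappa,\qquad G(\act)\le8B/\sigma .
\end{equation}

We now bound $|x|$ according to where the flow is received. By (F1), the sinks receive at most $B$ in total. Each relay $j$ falls under one of the following cases.
\begin{itemize}
\item If $j$ is not working, then $I_j=B_j$.
\item If $j$ is working and is a hub, is active, or lies in $\mathcal S$, then $I_j\le G_j+B_j$.
\item If $j$ is working, lies in $\mathcal R$, and is not active, then $I_j<G_j/4$.
\item If $j$ is working, is light, and is not a hub, then $I_j$ is at most $G_j/4$ plus the flow it receives from active relays.
\end{itemize}
The active relays send at most $G(\act)$ in total, and $G(\Theta)\le1$. Together with \eqref{eq:account}, this gives
\[
\tfrac12G(\work)\le|x|\le\tfrac14+G(\mathrm{hubs})+G(\mathcal S')+2G(\act)+2B .
\]
Take expectations, and use $\E\,G(\mathrm{hubs})\le0.1$ and \eqref{eq:small}. We obtain
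\[
0.45\le0.35+\Big(\frac1\kappa+\frac{16}\sigma+2\Big)\E B\le0.35+\frac2\kappa\,\E B ,
\]
which proves the proposition.
\end{proof}

\paragraph{Wrapping Up.}
We can now combine the three steps.

\begin{proof}[Proof of Theorem~\ref{thm:beat}]
The algorithm performs both runs and turns each flow into a stationary equilibrium, using Lemmas~\ref{lem:valid}, \ref{lem:repair} and~\ref{lem:flow}. It returns the best of these two equilibria and the greedy one. If \eqref{eq:tight} fails, the greedy equilibrium suffices, so assume that \eqref{eq:tight} holds.

If $Q\ge\kappa/40$, then \eqref{eq:account}, Lemma~\ref{lem:valid} and Proposition~\ref{prop:run1} show that Run 1 has expected welfare at least $1-6\zeta+\kappa^2/520$. If $Q<\kappa/40$, then Run 2 has $\E\,G(\work)\ge1-6\zeta-\kappa/40\ge0.9$. By Proposition~\ref{prop:run2}, its expected welfare is at least $1-6\zeta+\kappa/40$.

Since $\kappa^2/520>3\cdot10^{-27}$ and $6\zeta<10^{-27}$, the expected welfare exceeds $1+10^{-27}$ in both cases. Theorem~\ref{thm:two} gives $\OPT\le2$, and $2/(1+10^{-27})<2-\varepsilon_0$.
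\end{proof}

\section{Conclusion}

With symmetric preferences, a platform that controls only meetings can always secure half of the welfare that it could obtain by also controlling acceptances, and in general it can secure no more. The design that achieves this is computed by sorting. It is a forest with fewer than $|\Theta|$ pairs, although it need not be a union of disjoint stars.

Against the best equilibrium, the factor $2$ can be beaten. The optimal polynomial-time ratio remains open. Unless $\mathsf{NP}\subseteq\mathsf{BPP}$, it lies between the $24/23$ of \citet{ILMW} and our $2-\varepsilon_0$. Our rounding gains only on markets where greedy is very close to its worst case, and a substantially better constant would likely need a relaxation that is useful on all markets.

\appendix

\section{Omitted Proofs from Section~\ref{sec:design}}\label{app:design}

\subsection{Proof of Lemma~\ref{lem:shape}}

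\begin{proof}
We drop the subscript $e$. The function
\[
\varphi(t)=V(t)-t(\delta+q(t))=\E(u-t)^+-\delta t
\]
is continuous and strictly decreasing. It satisfies $\varphi(0)\ge0$ and tends to $-\infty$, so it has a unique zero $r\ge0$. Thus $A(r)=r$, and $A(t)\ge t$ for $t\le r$. For every $t\ge0$,
\[
V(t)-r(\delta+q(t))=\E\big[(u-r)\mathbf 1\{u\ge t\}\big]-\delta r\le\varphi(r)=0 .
\]
Hence $\rho=r$. Finally, let $\rho\le s<t$. Then $A(s)$ is a weighted average of $A(t)$ and values of $u$ in $[s,t)$. Those values are at least $\rho\ge A(t)$, so $A(s)\ge A(t)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:flow}}

\begin{proof}
For the first part, put $f_e=x_e/V_e(t_e)$ on used pairs and $f_e=0$ elsewhere. Condition \eqref{eq:impl} then reads $\sum_{e\ni\theta}f_e(\delta+q_e(t_e))\le\alpha_\theta$. Define
\[
\eta_\theta=\frac1\delta\Big(\alpha_\theta-\sum_{e\ni\theta}f_eq_e(t_e)\Big),\qquad \lambda_\theta(e)=\frac{f_e}{\eta_\theta}.
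\]
We have $\eta_\theta\ge\sum_{e\ni\theta}f_e$, and $\eta_\theta=\alpha_\theta/\delta$ if this sum is zero. So $\eta_\theta>0$ and \eqref{eq:feas} holds. Equation \eqref{eq:stat} holds by the definition of $\eta_\theta$. The right-hand side of \eqref{eq:payoff} equals $\sum_{e\ni\theta}f_eV_e(t_e)/\alpha_\theta=\ell_\theta/\alpha_\theta=\tau_\theta$. The welfare is $\sum_\theta\ell_\theta=2|x|$.

For the second part, put $f_e=\eta_\theta\lambda_\theta(e)$, which is the same for both $\theta\in e$. Let $\beta_e=f_e(\delta+q_e(t_e))$. By \eqref{eq:feas} and \eqref{eq:stat}, we have $\sum_{e\ni\theta}\beta_e\le\eta_\theta(\delta+\xi_\theta)=\alpha_\theta$. By \eqref{eq:payoff}, we have $\alpha_\theta\tau_\theta=\sum_{e\ni\theta}f_eV_e(t_e)=\sum_{e\ni\theta}\beta_eA_e(t_e)$.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:approx}}\label{app:approx}

\subsection{Proof of Lemma~\ref{lem:repair}}

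\begin{proof}
Let $x^0$ be admissible, and ignore types on which it has no load. For each other type $\theta$, let $T_\theta$ be the smallest $D_e$ among the arcs at $\theta$ used by $x^0$. Note that $T_\theta\ge a_\theta$. Consider the flows $x$ that are supported on the arcs used by $x^0$, have $|x|=|x^0|$, and satisfy (P1) and $\ell_\theta\le\alpha_\theta T_\theta$ at every type. They form a polytope containing $x^0$. Let $x$ minimize $\sum_ex_e/a_e$ over this polytope, which is a linear program.

We claim that $x$ is implementable. Every used arc has $0<t_e\le D_e$, so \eqref{eq:Dlow} gives $A_e(t_e)\ge\min(t_e,a_e)>0$. Fix a type $\theta$ with positive load.

\begin{description}
\item[Case 1: every used arc $e$ at $\theta$ has $a_e\ge\tau_\theta$.] Then $A_e(t_e)\ge\tau_\theta$ on these arcs. The sum in \eqref{eq:impl} is at most $\ell_\theta/\tau_\theta=\alpha_\theta$.

\item[Case 2: some used arc $e'$ at $\theta$ has $a_{e'}<\tau_\theta$.] We show that every used arc $e$ at $\theta$ has $t_e\ge a_e$. Then $A_e(t_e)\ge a_e$, and \eqref{eq:impl} follows from (P1).

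Suppose instead that $t_e<a_e$. Then $a_e>\tau_\theta>a_{e'}\ge a_\theta$, so $e$ is an incoming arc $(i,\theta)$. Moreover $\tau_i\le t_e<a_i\le T_i$. All arcs at $i$ have $a$-value at least $a_i$, so the left-hand side of (P1) at $i$ is at most $\ell_i/a_i<\alpha_i$. Both constraints at $i$ are therefore slack.

Move a small amount of flow from $e'$ to $e$. The load of $\theta$ is unchanged, and its left-hand side in (P1) decreases. The other end of $e'$ only loses flow. We thus stay in the polytope while strictly decreasing the objective, a contradiction.\qedhere
\end{description}
\end{proof}

\subsection{Proof of Lemma~\ref{lem:lp}}

\begin{proof}
Apart from the zero vector, the plans of $\theta$ form a union of at most $2|\Theta|$ polytopes. To specify one, choose whether the plan is idle, and choose a value $D$ among the $D_e$ of the arcs at $\theta$. Then replace (P2) by the linear conditions $\sum_ez_e\le\alpha_\theta D$ and $z_e=0$ whenever $D_e<D$. Treat the zero vector as one more polytope.

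By convexity, a distribution needs only one point from each polytope. We take as variables the probability of each polytope and the product of that probability with the chosen point, as in the disjunctive formulation of \citet{Balas}. The relaxation is then a linear program of polynomial size. It is feasible because all plans may be zero.

Now assume \eqref{eq:tight}. Take an optimal equilibrium, with thresholds $\tau^*$ and pair thresholds $t_e^*$. Let $\beta$ be given by Lemma~\ref{lem:flow}, and write $A_e^*=A_e(t^*_e)$. Then $\sum_e\beta_eA_e^*=\OPT/2\ge1-\varepsilon_0/2$, and all thresholds $\tau^*_\theta$ are at most $\rho_{\max}$.

Write each pair as $e=\{i(e),j(e)\}$ with $\gamma_{i(e)}\ge\gamma_{j(e)}$. By Lemma~\ref{lem:greedy}, $A_e^*\le\rho_e\le\gamma_{i(e)}$. So the slack $d_e=\gamma_{i(e)}+\gamma_{j(e)}-A_e^*$ is nonnegative, and
\[
\sum_e\beta_ed_e\le\sum_\theta\alpha_\theta\gamma_\theta-\sum_e\beta_eA_e^*\le\varepsilon_0/2 .
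\]
Call $e$ \emph{good} if $\gamma_{i(e)}>0$, $\gamma_{i(e)}\ge L\gamma_{j(e)}$, and $A_e^*\ge a_{i(e)}$. Every good pair is an arc from $i(e)$ to $j(e)$. Since $\zeta\ge1/L$, a pair that is not good has $\gamma_{i(e)}\le Ld_e$.

Let $b_i\le\alpha_i$ be the total of $\beta$ over the good arcs leaving $i$. Then
\[
\sum_i\gamma_ib_i\ge\sum_e\beta_e\gamma_{i(e)}-L\varepsilon_0/2\ge1-(L+1)\varepsilon_0/2\ge1-L\varepsilon_0 .
\]
Equivalently, $\sum_i\gamma_i(\alpha_i-b_i)\le L\varepsilon_0$. The set $X=\{i:b_i<(1-\zeta)\alpha_i\}$ therefore satisfies
\[
G(X)\le\sum_{i\in X}\alpha_i\gamma_i\le L\varepsilon_0/\zeta=10^{-34}\le\sigma\zeta/4 .
\]

On each good arc $e$ leaving a type $i\notin X$, put
\[
x_e=a_e\beta_e\cdot\frac{(1-\zeta)^2\alpha_i}{b_i},
\]
and put $x_e=0$ on all other arcs. Each type outside $X$ sends exactly its quota, and each type in $X$ sends nothing. This gives (P3) and (P4) at every type. We also have $x_e\le(1-\zeta)a_e\beta_e\le(1-\zeta)\beta_eA_e^*$. The first of these inequalities gives (P1). The second, together with \eqref{eq:Dmax}, shows that for every used arc $e\ni\theta$,
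\[
\ell_\theta\le(1-\zeta)\alpha_\theta\tau_\theta^*\le(1-\zeta)\alpha_\theta t_e^*\le\alpha_\theta D_e ,
\]
which is (P2). The restrictions of $x$ to the individual types thus form a deterministic solution of the relaxation, of value $G(X)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:valid}}

\begin{proof}
A sink sends nothing, and on each incoming arc it receives at most what its plan specifies. So it satisfies (P1) and (P2).

Every relay $i$ sends at most $G_i$, and it uses at most one route into relays. On an arc $e$ into a relay, the ratio $x_e/\bar x_e$ is at most $1/\sigma$ for a designated arc, at most $120$ for the default route of a working thin relay, and at most $8/\sigma$ under rule (a). Thus $x_e\le M\bar x_e$. By the definition of a relay, every relay $j$ has $I_j\le MG_j/\zeta$.

Recall that $G_j\le(1-\zeta)\alpha_ja_j$, and that incoming arcs of $j$ have $a_e\ge La_j$. The left-hand side of (P1) at $j$ is therefore at most
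\[
\frac{G_j}{a_j}+\frac{MG_j}{\zeta La_j}\le(1-\zeta)\alpha_j+\zeta\alpha_j=\alpha_j .
\]
For an incoming arc $e$, condition (P2) holds because
\[
\ell_j\le(1+M/\zeta)G_j\le L\alpha_ja_j\le\alpha_ja_e\le\alpha_jD_e .
\]
For outgoing arcs, observe that whenever $j$ sends a positive amount, the rules leave two possibilities. Either $\ell_j\le G_j\le\alpha_ja_j$, or $j$ uses only wide arcs and $\ell_j\le I_j+s_j\le G_j+h_j$. In both cases $\ell_j\le\alpha_jD_e$ for each used outgoing arc $e$. This proves admissibility.

It remains to bound the quota of the types that do not work in Run 1. All arcs together carry at most $G(\Theta)\le1$, so the sinks have total quota at most $\zeta$. Under \eqref{eq:tight}, Lemma~\ref{lem:lp} shows that the unreliable relays have total quota at most $\zeta$.

For a thin relay $i$, the amount carried by its arcs into hubs is a sum of independent variables in $[0,\sigma G_i]$, with mean $\mu\ge G_i/60$. By the Chernoff bound, this amount is below $\mu/2$ with probability at most
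\[
\exp\Big(-\frac{\mu}{8\sigma G_i}\Big)\le\exp\Big(-\frac1{480\sigma}\Big)<\zeta .
\]
So the stranded relays have expected total quota at most $\zeta$. Since $G(\Theta)\ge1-3\zeta$, we conclude that $\E\,G(\work)\ge1-6\zeta$.
\end{proof}

\end{document}
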